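\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Resit}{\mathrm{Resit}}
\newcommand{\Diff}[1]{\mathrm{Diff}^{#1}_+(\mathbb{R},0)}

\begin{document}

\title{On residues and conjugacies of parabolic germs without vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Eynard-Bontemps and Navas proved that the residue of a germ of $C^{2\ell+1}$ diffeomorphism of the line, exactly $\ell$-tangent to the identity, is preserved by $C^{\ell+1}$ conjugacies. We show that this follows from one application of Taylor's formula to the conjugacy relation, with no iteration. We also obtain their two theorems on the existence and regularity of conjugacies from a single elementary construction. The proofs are self-contained and do not use the theorems of Szekeres, Kopell, Takens or Yoccoz.

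\vspace{0.2cm}

\noindent{\bf MSC-class:} 37C15, 37C25, 37E05, 39B12.

\vspace{0.5cm}

The classification of non-flat parabolic fixed points on the real line is due to Takens \cite{takens} for $C^\infty$ maps. Another proof was given by Ahern and Rosay \cite{AR}; see the survey \cite{OR}. In finite regularity, the existence of $C^1$ conjugacies is classical \cite[Chapter 8]{KCG}, and obstructions to $C^2$ conjugacy appear in the work of Young \cite{young} (see the discussion in \cite{GS}). Building on a theorem of Yoccoz \cite{yoccoz}, Eynard-Bontemps and Navas \cite{EN} found, for each order of tangency, the differentiability class in which the residue becomes an invariant. The purpose of this note is to give simpler proofs of their results.

We keep their conventions. Germs are one-sided, and $\Diff{k}$ denotes the group of germs at $0$ of $C^k$ diffeomorphisms between intervals of the form $[0,\eta)$. An integer $\ell\geq1$ is fixed throughout. A germ $f$ is {\em exactly $\ell$-tangent to the identity} if
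\begin{equation}\label{eq:f}
f(x)=x-ax^{\ell+1}+o(x^{\ell+1}),\qquad a\neq0.
\end{equation}
It is {\em contracting} if $a>0$ and {\em expanding} if $a<0$. When $f$ is of class $C^{2\ell+1}$, its {\em residue} $\Res(f)$ is the coefficient of $1/x$ in the expansion of $1/(x-f(x))$, and its {\em iterative residue} is $\Resit(f):=\frac{\ell+1}{2}-\Res(f)$. These are the same numbers as in \cite{EN}; see Remark \ref{rem:reduced}. The central result of that article is the following.

\begin{thmA}
Suppose that $f,g\in\Diff{2\ell+1}$ are exactly $\ell$-tangent to the identity and that $hf=gh$ for some $h\in\Diff{\ell+1}$. Then $\Res(f)=\Res(g)$, and hence $\Resit(f)=\Resit(g)$.
\end{thmA}

Two proofs are given in \cite{EN}, both starting from reduced forms of $f$ and $g$. The first uses the generating vector fields of Szekeres \cite{szekeres}, Kopell's lemma \cite{kopell}, and Yoccoz' estimates on these fields at the origin. The second uses a two-term asymptotic expansion of the orbits. In \S\ref{s:invariance} we only observe that a $C^2$ conjugacy preserves the form $dx/(x-f(x))$ up to a bounded error, and integrate. The idea is borrowed from the classical proof that the holomorphic fixed point index is invariant (see \cite[\S3]{abate}, and \cite{BE} for the iterative residue). The contour integral of that proof is replaced by the coefficient of $\log x$ in a primitive.

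The other results of \cite{EN} say that there is no obstruction below class $C^{\ell+1}$, and that the residue is the only one from there on.

\begin{thmB}
Let $1\leq r\leq\ell$. Suppose that $f,g\in\Diff{\ell+1+r}$ are exactly $\ell$-tangent to the identity, and either both contracting or both expanding. Then they are $C^r$ conjugate, and every $C^1$ conjugacy between them lies in $\Diff{r}$.
\end{thmB}

\begin{thmC}
The same statement holds for every $r\geq\ell+1$, provided that $\Res(f)=\Res(g)$.
\end{thmC}

Theorem B contains Theorem B of \cite{EN} (the case $r=\ell$) and its extended form. In \cite{EN}, Theorems B and C both rest on Yoccoz' theorem that the vector field of a non-flat $C^k$ germ is $C^{k-1}$. The vector fields are then normalized and conjugated, by explicit integration in one case and by Takens' deformation method in the other.

In \S\ref{s:conjugacies} we deduce both theorems at once from a solution of Abel's equation $\Phi\circ f=\Phi+1$, which is built in \S\ref{s:fatou} by solving the equation approximately and summing the error along orbits. This is the usual construction of Fatou coordinates; see \cite{szekeres} for Abel's equation on the real line and \cite{MRRZ} for a recent use of the scheme. The saving comes from the fact that we need only $r$ derivatives of $\Phi$, which is less than Yoccoz' theorem provides, and that one inequality, (\ref{eq:key}) below, controls all of them.

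Besides calculus, we use only the implicit function theorem and the Arzel\`a--Ascoli theorem. The symbols $O$, $o$ and $\sim$ refer to $x\to0^+$, and $f^n$ is the $n$-th iterate of $f$.

\section{On the invariance of the residue}
\label{s:invariance}

\subsection{Residues and logarithms}

We say that a function $L$, defined for small $x>0$, has {\em logarithmic coefficient} $c$ if
$$L(x)=Q(1/x)+c\log x+o(\log x)$$
for some polynomial $Q$ of degree at most $\ell$. The number $c$ is unique, because a nonconstant polynomial in $1/x$ grows faster than $|\log x|$. It does not change when a bounded function is added to $L$.

\begin{lem}\label{l:log}
If $L$ has logarithmic coefficient $c$ and $h\in\Diff{\ell+1}$, then $L\circ h$ has logarithmic coefficient $c$.
\end{lem}

\begin{proof}
Up to an error $O(x^\ell)$, the quotient $h(x)/x$ is a polynomial with positive constant term, and therefore so are its negative powers. Hence, for $1\leq j\leq\ell$, the function $h(x)^{-j}=x^{-j}(h(x)/x)^{-j}$ is a polynomial of degree $j$ in $1/x$ plus a bounded function. Finally, $\log h(x)=\log x+O(1)$.
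\end{proof}

Let $f\in\Diff{2\ell+1}$ satisfy (\ref{eq:f}). Then $(x-f(x))/x^{\ell+1}$ has an expansion of order $\ell$ with constant term $a\neq0$. Inverting it gives
\begin{equation}\label{eq:res}
\frac{1}{x-f(x)}=\frac{b_{\ell+1}}{x^{\ell+1}}+\dots+\frac{b_2}{x^2}+\frac{\Res(f)}{x}+o\Big(\frac1x\Big).
\end{equation}
Let $L_f$ be any primitive of $1/(x-f(x))$. Integrating (\ref{eq:res}), we see that {\em $\Res(f)$ is the logarithmic coefficient of $L_f$.}

\subsection{A proof of the $C^{\ell+1}$ invariance with no iteration}

\begin{proof}[Proof of Theorem A]
Let $F(x):=x-f(x)$ and $G(x):=x-g(x)$. Since $gh=hf$ and $h$ is $C^2$, Taylor's formula gives
$$G(h(x))=h(x)-h(f(x))=Dh(x)\,F(x)+O\big(F(x)^2\big).$$
As $Dh(0)>0$, it follows that
$$D(L_g\circ h)=\frac{Dh}{G\circ h}=\frac{1}{F\,(1+O(F))}=DL_f+O(1).$$
Thus $L_g\circ h-L_f$ is bounded near the origin. By Lemma \ref{l:log}, $L_f$ and $L_g$ have the same logarithmic coefficient, that is, $\Res(f)=\Res(g)$.
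\end{proof}

\begin{ex}
For the germs $f(x)=x-x^2$ and $g(x)=x/(1+x)$ of \cite[\S2.1]{EN}, we may take $L_f(x)=-1/x$ and $L_g(x)=-1/x+\log x$. A $C^2$ conjugacy $h$ would make $1/x-1/h(x)+\log h(x)$ bounded. But $1/x-1/h(x)$ is a multiple of $1/x$ plus a bounded function, so it cannot cancel the logarithm.
\end{ex}

\begin{rem}\label{rem:reduced}
In \cite{EN}, the residue of $f$ is defined as the coefficient $\mu$ of a polynomial conjugate of the form $\tilde f(x)=x\pm x^{\ell+1}+\mu x^{2\ell+1}+o(x^{2\ell+1})$. Since $1/(x-\tilde f(x))=\mp x^{-\ell-1}+\mu/x+o(1/x)$, what we have just proved gives $\Res(f)=\Res(\tilde f)=\mu$. The two definitions therefore agree.
\end{rem}

\begin{rem}
We used only that $Dh$ is Lipschitz and that $h$ is a polynomial up to $O(x^{\ell+1})$. Hence Theorem A also holds for $C^\ell$ conjugacies with Lipschitz $\ell$-th derivative.
\end{rem}

We will need to pass to inverses. The derivative of $L_{f^{-1}}\circ f$ is $-Df/F=(DF-1)/F$, so this function equals $\log|F|-L_f$ up to a constant. Lemma \ref{l:log} then yields
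\begin{equation}\label{eq:inverse}
\Res(f^{-1})=\ell+1-\Res(f).
\end{equation}

\section{Existence and regularity of the conjugacies}
\label{s:conjugacies}

From now on, an integer $r\geq1$ is fixed as well. Recall that a $C^k$ function on $(0,\eta]$ extends to a $C^k$ function on $[0,\eta]$ as soon as its derivatives of orders $0,\dots,k$ have finite limits at $0$.

Given $\rho\in\mathbb{R}$, we say that a $C^r$ function $\Phi$ on some interval $(0,\eta]$ is {\em of type $\rho$} if
$$\Phi(x)=\frac{\psi(x)}{x^\ell}+\rho\log x,$$
where $\psi$ and $x\,D\psi$ extend to $C^{r-1}$ functions on $[0,\eta]$, the former positive at $0$ and the latter vanishing at $0$. Adding a constant to $\Phi$ preserves this property. Moreover,
\begin{equation}\label{eq:DPhi}
D\Phi(x)\sim-\ell\,\psi(0)\,x^{-\ell-1},
\end{equation}
so $\Phi$ maps a small interval $(0,\eta')$ diffeomorphically onto a neighborhood of $+\infty$.

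Theorems B and C will follow from the next proposition, proved in \S\ref{s:fatou}.

\begin{prop}\label{p:fatou}
Let $f\in\Diff{\ell+1+r}$ be contracting and exactly $\ell$-tangent to the identity. Put $\rho:=0$ if $r\leq\ell$, and $\rho:=\Resit(f)$ if $r\geq\ell+1$. Then there is a function $\Phi_f$ of type $\rho$ such that $\Phi_f\circ f=\Phi_f+1$.
\end{prop}

To use it, we need to compare two functions of the same type.

\begin{lem}\label{l:chart}
If $\Phi$ and $\Psi$ are both of type $\rho$, then $\Psi^{-1}\circ\Phi$ extends to an element of $\Diff{r}$.
\end{lem}

\begin{proof}
Since $\Diff{r}$ is a group, it is enough to treat the case $\Psi(x)=x^{-\ell}+\rho\log x$. The equation $\Psi(xv)=\Phi(x)$ then reads
$$v^{-\ell}+\rho\,x^\ell\log v=y,\qquad\mbox{where } y=\psi(x).$$
Regard $x$ and $y$ as independent variables. At $x=0$, the derivative of the left side with respect to $v$ is nonzero. The implicit function theorem thus provides a smooth positive solution $v=V(x,y)$ near $(0,\psi(0))$. Hence $h:=\Psi^{-1}\circ\Phi$ is given by $h(x)=x\,V(x,\psi(x))$, and for $x>0$,
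$$Dh=V+x\,\partial_xV+(x\,D\psi)\,\partial_yV,$$
with $V$ and its derivatives evaluated at $(x,\psi(x))$. The right side is $C^{r-1}$ up to the origin, where it is positive.
\end{proof}

\begin{proof}[Proof of Theorems B and C from Proposition \ref{p:fatou}]
Replacing $f,g$ by their inverses changes neither the set of conjugacies nor, by (\ref{eq:inverse}), the hypotheses. We may therefore assume that both are contracting. In either theorem, $\Phi_f$ and $\Phi_g$ have the same type. By Lemma \ref{l:chart}, for every $t\in\mathbb{R}$ the germ
$$h_t:=\Phi_g^{-1}\circ(\Phi_f+t)$$
lies in $\Diff{r}$, and Abel's equation gives $h_tf=gh_t$.

It remains to see that every $C^1$ conjugacy $h$ is one of the $h_t$. We use the standard uniqueness argument for Abel's equation. The function $\Theta:=\Phi_g\circ h$ satisfies $\Theta\circ f=\Theta+1$, as does $\Phi_f$. Differentiating, we find that $D\Theta/D\Phi_f$ is invariant under $f$. By (\ref{eq:DPhi}), this quotient has a finite limit $\lambda$ at the origin. Since forward orbits tend to the origin, it equals $\lambda$ identically, so $\Theta=\lambda\Phi_f+t$ for some $t$. Abel's equation forces $\lambda=1$, whence $h=h_t$.
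\end{proof}

\section{Fatou coordinates in finite regularity}
\label{s:fatou}

In this section, $f$ and $\rho$ are as in Proposition \ref{p:fatou}, and $a>0$ is given by (\ref{eq:f}).

\subsection{An approximate solution}

\begin{lem}\label{l:approx}
There is a polynomial $p$ with $p(0)>0$ such that, letting $P(x):=p(x)/x^\ell+\rho\log x$, the error $e:=P\circ f-P-1$ satisfies
\begin{equation}\label{eq:error}
D^je(x)=O(x^{r-j})\qquad\mbox{for }0\leq j\leq r+1.
\end{equation}
\end{lem}

\begin{proof}
The function $q(x):=f(x)/x=\int_0^1Df(sx)\,ds$ is $C^{\ell+r}$ up to the origin, and $q(x)-1\sim-ax^\ell$. Let $u_k(x):=x^k/k$ for $k\neq0$, and $u_0(x):=\log x$. For each integer $k\geq-\ell$, the function
$$E_k(x):=x^\ell\big[u_k(f(x))-u_k(x)\big]=x^{\ell+k}\big[u_k(q(x))-u_k(1)\big]$$
is $C^{\ell+r}$ up to the origin, and $E_k(x)\sim-ax^{2\ell+k}$. As $k$ goes from $-\ell$ to $r-\ell-1$, these orders of vanishing go from $\ell$ to $\ell+r-1$. We can thus choose $c_{-\ell}=-1/a$, and then $c_{-\ell+1},\dots,c_{r-\ell-1}$ one after the other, so that the Taylor coefficients of
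$$E:=\sum_{k=-\ell}^{r-\ell-1}c_kE_k-x^\ell$$
vanish in all degrees less than $\ell+r$. Then $D^jE=O(x^{\ell+r-j})$ for $0\leq j\leq\ell+r$. Put $P:=\sum c_ku_k$. Its error is $e=x^{-\ell}E$, so (\ref{eq:error}) follows from Leibniz' rule, and its leading term is $x^{-\ell}/(a\ell)$.

If $r\leq\ell$, there is no logarithm in $P$ and we are done. If $r\geq\ell+1$, we must check that $c_0=\Resit(f)$. With $F(x)=x-f(x)$, Taylor's formula gives
$$1+e(x)=-DP(x)\,F(x)+\tfrac12D^2P(\xi)\,F(x)^2$$
for some $\xi$ between $f(x)$ and $x$. Here $F(x)\sim ax^{\ell+1}$, $D^2P(\xi)\sim\frac{\ell+1}{a}x^{-\ell-2}$, and $e/F$ is bounded. Dividing by $F$, we obtain
$$\frac1{F(x)}=-DP(x)+\frac{\ell+1}{2x}+o\Big(\frac1x\Big).$$
The coefficients of $1/x$ give $\Res(f)=-c_0+\frac{\ell+1}{2}$, as required.
\end{proof}

\subsection{Summing the error along orbits}

We will correct $P$ by means of the sums
$$S_n:=\sum_{k=0}^{n-1}e\circ f^k,\qquad\mbox{which satisfy}\qquad S_0=0,\quad S_{n+1}=S_n\circ f+e.$$
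Put $\beta:=r-\ell-\frac12$. (The half-integer spares us a separate treatment of $r=\ell$, where a logarithm would appear.) Since $Df(x)=1-(\ell+1)ax^\ell+o(x^\ell)$, we have
$$Df(x)^j\Big(\frac{f(x)}{x}\Big)^{\beta-j}=1-(\beta+j\ell)\,a\,x^\ell+o(x^\ell),$$
and $\beta+j\ell\geq\frac12$ for $j\geq1$. We may therefore fix $\eta>0$ such that, on $(0,\eta]$, we have $0<f(x)<x$, $Df(x)>0$, and
\begin{equation}\label{eq:key}
Df(x)^j\,f(x)^{\beta-j}\;\leq\;x^{\beta-j}-\frac a4\,x^{\beta+\ell-j}\qquad\mbox{for }1\leq j\leq r+1.
\end{equation}

\begin{lem}\label{l:bounds}
For each $1\leq j\leq r+1$, there is a constant $M_j$ such that $|D^jS_n(x)|\leq M_j\,x^{\beta-j}$ for all $n\geq0$ and all $x\in(0,\eta]$.
\end{lem}

\begin{proof}
Suppose that $M_i$ has been found for $1\leq i<j$, which is no assumption if $j=1$. By the chain rule,
$$D^jS_{n+1}=(Df)^j\cdot(D^jS_n)\circ f+\sum_{i=1}^{j-1}B_{ij}\cdot(D^iS_n)\circ f+D^je,$$
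where $B_{ij}$ is a fixed linear combination of products $D^{m_1}f\cdots D^{m_i}f$ with all $m_s\geq1$ and $m_1+\dots+m_i=j$.

For $2\leq m\leq r+1$ we have $D^mf=O(x^{\ell+1-m})$: this follows from (\ref{eq:f}) and Taylor's formula if $m\leq\ell+1$, and from the boundedness of $D^mf$ otherwise. Thus every factor $D^mf$ in such a product is $O(x^{1-m})$. Since $i<j$, at least one factor has $m\geq2$ and gains a further $x^\ell$. Hence $B_{ij}=O(x^{\ell+i-j})$.

Combining this with the bounds for $i<j$, with $f(x)\sim x$, and with (\ref{eq:error}), we get a constant $C$, independent of $n$, such that
$$|D^jS_{n+1}(x)|\leq Df(x)^j\,|D^jS_n(f(x))|+C\,x^{\beta+\ell-j}\qquad\mbox{on }(0,\eta].$$
Let $M_j:=4C/a$. The desired bound holds for $S_0=0$, and by (\ref{eq:key}) it passes from $S_n$ to $S_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fatou}]
Let $w(x):=x^{\beta-1}$. By (\ref{eq:error}) and (\ref{eq:key}) for $j=1$, there is a constant $M$ such that $|De|\leq M\,(w-Df\cdot w\circ f)$ on $(0,\eta]$. Consequently,
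$$|D(e\circ f^k)|\leq M\,\big(Df^k\cdot w\circ f^k-Df^{k+1}\cdot w\circ f^{k+1}\big).$$
The right sides telescope, with sum at most $Mw$, so $DS_n$ converges pointwise to a function $\sigma$. By Lemma \ref{l:bounds} and the Arzel\`a--Ascoli theorem, a subsequence converges in the $C^{r-1}$ topology on compact subsets of $(0,\eta]$. Thus $\sigma$ is $C^{r-1}$, and $|D^{j-1}\sigma(x)|\leq M_jx^{\beta-j}$ for $1\leq j\leq r$.

Let $\tau(x):=\int_0^x\sigma$ if $\beta>0$, and $\tau(x):=\int_\eta^x\sigma$ if $\beta<0$. In both cases $\tau$ is $C^r$ on $(0,\eta]$, and
\begin{equation}\label{eq:tau}
D^j\tau(x)=O(x^{\beta-j})\qquad\mbox{for }0\leq j\leq r.
\end{equation}
By dominated convergence,
$$\tau(x)-\tau(f(x))=\lim_{n\to\infty}\int_{f(x)}^xDS_n=\lim_{n\to\infty}\big[e(x)-e(f^n(x))\big]=e(x).$$
Therefore $\Phi_f:=P+\tau$ satisfies $\Phi_f\circ f=\Phi_f+1$.

Finally, $\Phi_f=\psi/x^\ell+\rho\log x$ with $\psi=p+x^\ell\tau$. By (\ref{eq:tau}), we have $D^j(x^\ell\tau)=O(x^{r-j-1/2})$ for $0\leq j\leq r$. Hence $x^\ell\tau$ and $x\,D(x^\ell\tau)$ tend to $0$ at the origin together with their derivatives up to order $r-1$. Since $p$ is a polynomial with $p(0)>0$, the function $\Phi_f$ is of type $\rho$.
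\end{proof}

\begin{rem}
As in \cite{EN}, Takens' classification follows. Let $f,g$ be contracting $C^\infty$ germs, exactly $\ell$-tangent to the identity, with equal residues. By Theorem C, there is a conjugacy $h$ that, for every $r$, is $C^r$ on some neighborhood of the origin. The relation $h=g^{-n}hf^n$ spreads this regularity to a neighborhood independent of $r$, so $h$ is $C^\infty$.
\end{rem}

\end{document}
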